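# The Shuffle Tensor Product and the Undecidability of the Star Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his work on asynchronous template games, Melliès points out that identifying the reshufflings in a tensor product of two games creates diagonal maps, which synchronize two independent components. We show that no algorithm can tell whether the iteration of finitely many such diagonals is a finite-state behaviour. This settles the *star problem* of Mazurkiewicz trace theory, raised in the 1980s: given a recognizable set $L$ of traces, is $L^*$ recognizable? The problem is undecidable for finite subsets of $\{a,b\}^*\times\{c,d\}^*$, even when all the elements but one are fixed. The same construction shows that the finite power problem is undecidable. Combined with a theorem of Richomme, this gives a complete classification: both problems are decidable exactly over the independence alphabets with no induced cycle of length four.

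## I. Introduction and overview

By Kleene's theorem, a finite-state sequential behaviour remains finite-state when it is iterated. This fails in concurrency theory, where executions are considered up to permutation of independent transitions [1]. A loop may then keep two components in step although one of them can run arbitrarily far ahead of the other. Deciding when this happens is one of the oldest questions on traces. We answer it here, starting from the analysis of tensor products and diagonals given by Melliès [2].

***Traces and asynchronous graphs:*** An *independence alphabet* $(\Lambda,I)$ is a finite set with a symmetric and irreflexive relation. In the language of [2], it is an asynchronous graph with one vertex, one edge for each letter, and a permutation tile $m\cdot n\diamond n\cdot m$ for each $(m,n)\in I$. A *trace* is a path considered up to reshuffling, that is, up to a sequence of tiles. Traces form a monoid under concatenation.

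The shuffle tensor product of two such graphs makes every letter of the first independent of every letter of the second. Its trace monoid is the direct product of the two trace monoids. In particular, the product of two graphs with two edges and no tile has the trace monoid
$$\mathbf C_4=\{a,b\}^*\times\{c,d\}^*,$$
whose independence relation is a cycle of length four.

***Finite-state behaviours:*** A set of traces is *recognizable* when it is the inverse image of a subset of a finite monoid under a homomorphism. Equivalently, the paths which represent its elements form a regular language. We use two classical facts [3], [4].

- Recognizable sets of traces are effectively closed under union and product, and their equality is decidable.
- A subset of a product of two free monoids is recognizable if and only if it is a finite union of sets $X\times Y$ with $X$ and $Y$ regular (Mezei's theorem).

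***Iterating diagonals:*** The Gray tensor product distinguishes the two orders in which independent moves $m$ and $n$ may be played, whereas the cartesian product identifies both with the diagonal $(m,n)$. It is shown in [2] that this identification hides deadlocks. It also affects iteration.

Consider the copycat scheduling, which repeats the rounds $(a,c)$ and $(b,d)$. Its paths form a regular language before reshuffling. Its traces are the pairs of corresponding words, and they do not form a recognizable set. Additional rounds may however restore recognizability. For instance,
$$\{(a,c),\,(aa,\varepsilon),\,(\varepsilon,cc)\}^*=\{(a^k,c^l)\mid k\equiv l \bmod 2\}.$$

***The star problem:*** Given a recognizable set $L$, the *star problem* asks whether $L^*$ is recognizable. The *finite power problem* asks whether $L$ has the *finite power property*, namely $L^*=L^0\cup\dots\cup L^n$ for some $n$. This property implies that $L^*$ is recognizable. Our main result is the following.

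**Theorem 1.** *There are a finite set $L_0\subseteq\mathbf C_4$ and a recognizable set $K_0\subseteq\mathbf C_4$ such that the two sets*
$$\{\,t\in\mathbf C_4\mid (L_0\cup\{t\})^*\text{ is recognizable}\,\},$$
$$\{\,t\in\mathbf C_4\mid K_0\cup\{t\}\text{ has the finite power property}\,\}$$
*are $\Sigma^0_1$-complete, and thus undecidable.*

Richomme [5] proved that both problems are decidable when the graph $(\Lambda,I)$ has no induced cycle of length four. Theorem 1 settles all the remaining cases.

**Theorem 2.** *The star problem and the finite power problem over $(\Lambda,I)$ are decidable if $(\Lambda,I)$ has no induced cycle of length four. Otherwise both are $\Sigma^0_1$-complete, and the star problem is so already for finite sets.*

***The obstruction:*** Undecidability proofs in $\mathbf C_4$ usually rely on an automaton which starts at the beginning of two words and compares them. A submonoid has no initial state, so it also contains every fragment of such a comparison. Moreover, if $L^*$ is recognizable and contains $(u,v)$, then it contains $(u^k,v^l)$ for some $k\neq l$. A reduction must therefore destroy *all* synchronization in its positive instances, including on periodic words which encode no computation. We need errors which occur in every sufficiently long pair of words.

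***Unavoidable automata:*** This leads us to the following notion.

**Definition 1.** A *two-tape automaton* $\mathcal A$ over a finite alphabet $\Sigma$ has finitely many states, including two distinct states $\iota$ and $\omega$, and finitely many transitions labelled in $\Sigma^+\times\Sigma^+$. It *accepts* the products of labels along the runs from $\iota$ to $\omega$.

A pair $(x,y)$ of finite or infinite words *avoids* $\mathcal A$ when no accepted pair consists of a factor of $x$ and a factor of $y$. The automaton is *avoidable* when some pair in $\Sigma^{\mathbb Z}\times\Sigma^{\mathbb Z}$ avoids it, and *unavoidable* otherwise.

Note that the positions of the two factors are unrelated. The key observation of the paper is that unavoidability is an instance of the star problem.

**Theorem 3.** *From a two-tape automaton $\mathcal A$, one can compute an alphabet $\Gamma$, a finite set $L$ and a recognizable set $K$ in $\Gamma^*\times\Gamma^*$ such that $L^*=K^*$ and:*

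1. *if $\mathcal A$ is unavoidable, then $K$ has the finite power property;*
2. *if $\mathcal A$ is avoidable, then $K^*$ is not recognizable.*

*Each of $L$ and $K$ consists of one element for each transition of $\mathcal A$, and of a part which does not depend on the transitions. The alphabet $\Gamma$ does not depend on them either.*

We fix a $\Sigma^0_1$-complete set $U\subseteq\mathbb N$ for the rest of the paper. Theorem 1 will follow from Theorem 3 and the next statement.

**Theorem 4.** *There is a computable sequence $(\mathcal A_h)_{h\in\mathbb N}$ of two-tape automata, which differ only in the label of one transition, such that $\mathcal A_h$ is unavoidable if and only if $h\in U$.*

## II. Related works and synopsis

We take from [2] the shuffle tensor product and the role of its diagonals. The decision problem itself is not considered there. It comes from the work of Ochmański [6], [7], who showed that $L^*$ is recognizable when $L$ is a recognizable set of *connected* traces, those which do not split into two nonempty independent parts.

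Decidability was obtained by Sakarovitch [8] for free products of free commutative monoids, by Gastin, Ochmański, Petit and Rozoy [9] for $A^*\times\{b\}^*$, and by Richomme [5] in the absence of $\mathbf C_4$. Métivier and Richomme [10] treated sets of at most four traces. In free monoids, the finite power problem was solved by Simon [11] and Hashiguchi [12].

Kirsten and Richomme [13] related the decidability of the two problems in trace monoids. Kirsten and Marcinkowski [14] proved that some variants involving a second recognizable set are undecidable, such as the inclusion $X\subseteq L^*$. To our knowledge, neither the star problem nor the finite power problem had been settled in any trace monoid containing $\mathbf C_4$.

Our proof owes an essential idea to the theory of tilings. Aanderaa and Lewis [15] used the last nonzero digit of an integer to prove their linear sampling problem undecidable. In the formulation of Jeandel and Vanier [16], their theorem says that one cannot decide whether there is a pair of bi-infinite words all of whose relative shifts lie in a given sofic shift. Thus the undecidability of unavoidability is due to them. Together with Theorem 3, it already gives the undecidability of the star problem.

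Theorem 4 refines their result to a single variable transition. We prove it from scratch, and simplify the argument by reading the two tapes at different speeds. The word of §IV, which stores a tiling at the valuations of an integer in two prime bases, follows [15] and the construction of Greenfeld and Tao [17]. Finally, representing a state by the place where a fixed word is cut is a familiar device in problems on finite sets of words, see for instance [18].

***Synopsis of the paper:*** We prove Theorem 3 in §III. In §IV we construct an infinite word which records an enumeration of $U$. In §V we show that three rules, all checked by a two-tape automaton, force this word to appear. We add a fourth rule in §VI and deduce Theorems 4, 1 and 2. We conclude in §VII. Two elementary verifications are given in the appendices.

## III. How a two-tape automaton becomes a finitely generated submonoid

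### A. States as vertices of a cycle

Let $\mathcal A$ be a two-tape automaton over $\Sigma$. We add an *idle state* $\delta$, with a loop labelled $(\sigma,\sigma')$ for all letters $\sigma,\sigma'\in\Sigma$ and no other incoming or outgoing transition. The accepted pairs are unchanged.

Number the states $0,\dots,n-1$. Consider the graph on these vertices with one edge $q\to q+1$ for each $q<n-1$, and one edge $\sigma:n-1\to0$ for each $\sigma\in\Sigma$. Let $\Gamma$ be its set of edges.

In this section, a *path* is a nonempty word of $\Gamma^*$ whose consecutive edges compose. Its *content* is the word obtained by erasing the letters outside $\Sigma$. Given states $q,q'$ and a word $s\in\Sigma^+$, there is a unique path $[q,s,q']$ from $q$ to $q'$ with content $s$, and
$$[q,s,q']\cdot[q',s',q'']=[q,ss',q''].$$

A transition from $q$ to $q'$ with label $(s,s')$ defines a *step*
$$\big([q,s,q'],\,[q,s',q']\big)\in\Gamma^*\times\Gamma^*.$$
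We write $S$ for the finite set of steps. We also use three regular languages:

- $F$ consists of $\varepsilon$ and of the paths which end at $\iota$;
- $G$ consists of $\varepsilon$ and of the paths which start at $\omega$;
- $D$ consists of the *broken* words, those which are neither empty nor paths.

We define
$$J=(F\times F)\cup(G\times G)\cup(D\times\Gamma^*)\cup(\Gamma^*\times D),$$
$$K=S\cup J,\qquad L=S\cup\{(u,v)\in J\mid |u|,|v|\le 2n\}.$$

The intuition is that a component may always abandon the current run and move forward to $\iota$. Once $\omega$ has been reached, it may move forward to any state. The set $K$ is recognizable by Mezei's theorem. It contains $(\varepsilon,\varepsilon)$, so that its powers increase. By cutting long words into short ones, we establish in Appendix A that:

**Proposition 1.** $L^*=K^*$.

### B. The unavoidable case

By compactness, $\mathcal A$ is avoidable as soon as it is avoided by pairs of words of length $N$ for every $N$: centre these words at $0$ and take a limit point.

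**Proposition 2.** *If $\mathcal A$ is unavoidable, then $K$ has the finite power property.*

*Proof.* Choose $N$ such that no pair of words of length $N$ avoids $\mathcal A$, and put $M=n(N+2)$. We show that every $(u,v)\in K^*$ lies in $K^{3M}$. If $u$ or $v$ is broken, then $(u,v)\in K$. We may therefore assume that neither is broken, and then none of their factors is.

Suppose that $|u|,|v|\ge M$. Both contents have length at least $N+2$. Among their letters at positions $2,\dots,N+1$, we find factors $s$ and $s'$ such that $(s,s')$ is accepted. The accepting run has at most $N$ transitions. A path visits every state between two consecutive letters of its content. Hence
$$(u,v)=(f,f')\cdot\big([\iota,s,\omega],[\iota,s',\omega]\big)\cdot(g,g')$$
with $f,f'\in F$ and $g,g'\in G$. The middle factor is the product of the steps of the run, so that $(u,v)\in K^{N+2}$.

Suppose now that $|u|<M$, the case $|v|<M$ being symmetric. A factorization of $(u,v)$ over $K$ has fewer than $M$ factors with a nonempty first component. The other factors form at most $M$ consecutive blocks. Up to trivial factors, a block is a product $(\varepsilon,v_1)\cdots(\varepsilon,v_k)$ with each $v_i$ a path in $F\cup G$.

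Cut $v_1\cdots v_k$ after the last $v_i$ which belongs to $F$, or at the beginning if there is none. The first part is in $F$ and the second in $G$. Each block thus lies in $K^2$, and $(u,v)\in K^{3M}$. ∎

### C. The avoidable case

When the two contents avoid $\mathcal A$, the idle state keeps them in step.

**Proposition 3.** *If $\mathcal A$ is avoidable, then $K^*$ is not recognizable.*

*Proof.* Let $(x,y)$ be a bi-infinite pair which avoids $\mathcal A$. For $k,l\ge1$, put
$$u_k=[\delta,x(1)\cdots x(k),\delta],\qquad v_l=[\delta,y(1)\cdots y(l),\delta].$$
We claim that
$$(u_k,v_l)\in K^*\iff k=l.\tag{1}$$
The loops at $\delta$ give the implication from right to left.

Conversely, take a factorization of $(u_k,v_l)$ over $K$. No factor has a broken component. After splitting factors and deleting trivial ones, each factor is a step, an *$F$-move* or a *$G$-move*. Here a move has one empty component, and its other component is a path of $F$ or of $G$, respectively.

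After each factor, record the pair of vertices reached in the two paths. This pair is $(\delta,\delta)$ at the beginning and at the end. A step from $q$ to $q'$ takes $(q,q)$ to $(q',q')$. An $F$-move sets one coordinate to $\iota$, and a $G$-move requires one coordinate to be $\omega$. Consecutive steps form a run of the automaton on a factor of $x$ and a factor of $y$. If they immediately follow an $F$-move, that run starts at $\iota$.

Suppose that some coordinate reaches $\omega$, and consider the first time this happens. There has been no $G$-move so far, and the last factor is a step. The maximal block of steps ending there either begins the factorization or follows an $F$-move. In the first case it is a run from $\delta$ to $\omega$, and no such run exists. In the second case it is an accepting run, although $(x,y)$ avoids $\mathcal A$. Hence $\omega$ is never reached, and there are no $G$-moves.

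Since the final pair is $(\delta,\delta)$, the last factor is a step. The maximal final block of steps ends at $\delta$, so it consists of loops at $\delta$. It cannot follow an $F$-move, and is therefore the whole factorization. This gives $k=l$ and proves (1).

A homomorphism to a finite monoid identifies $(u_k,\varepsilon)$ and $(u_l,\varepsilon)$ for some $k\ne l$. It then identifies $(u_k,v_l)$ and $(u_l,v_l)$. By (1), it does not recognize $K^*$. ∎

Propositions 1, 2 and 3 establish Theorem 3.

## IV. A word which records a computation

### A. Last nonzero digits

Throughout, $r$ ranges over the two primes $17$ and $19$. A nonzero integer is written $n=r^{\nu_r(n)}n'$ with $r\nmid n'$, and we put
$$\ell_r(n)=n'\bmod r\ \in\ \mathbb F_r^\times .$$
The function $\ell_r$ is completely multiplicative, and $\ell_r(r)=1$. Moreover,
$$m\equiv n \bmod r^k\ \text{ and }\ r^k\nmid n\quad\Longrightarrow\quad \nu_r(m)=\nu_r(n)\ \text{ and }\ \ell_r(m)=\ell_r(n).\tag{2}$$

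Consider the finite set of *windows*
$$W_r=\{(\ell_r(\alpha),\ell_r(\alpha+1),\ell_r(\alpha+2),\ell_r(\alpha+3))\mid\alpha\ge1\}.$$

**Proposition 4.** *Suppose that every four consecutive values of $X:\mathbb Z\to\mathbb F_r^\times$ form a window. Then there is $n_0$ such that $X(n_0+n)=n\bmod r$ whenever $r\nmid n$.*

*Proof.* Choose $\alpha_n\geq 1$ with $X(n+s)=\ell_r(\alpha_n+s)$ for $0\le s\le3$. Then $\ell_r(\alpha_n+1+s)=\ell_r(\alpha_{n+1}+s)$ for $s=0,1,2$. For at least one of these three values, neither argument is divisible by $r$. Hence $\alpha_{n+1}\equiv\alpha_n+1 \bmod r$. Take $n_0$ with $r\mid\alpha_{n_0}$. ∎

Given two sequences $\xi,\eta:\mathbb N\to\mathbb F_r^\times$, we call a time $t$ a *mismatch* when $\xi(t)\ne\eta(t)$. A mismatch is an *anchor* when moreover $\xi(t)\ne-1$ and $\eta(t)\ne-1$. Mismatches will allow a finite automaton to locate an arbitrarily high power of $r$.

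**Proposition 5.** *Let $i\ne j$ be positive integers and $k=\nu_r(i-j)$. Put $\xi(t)=\ell_r(i+t)$ and $\eta(t)=\ell_r(j+t)$.*

1. *If $t$ is an anchor, then the next mismatch is $t+r^k$. Moreover $\nu_r(i+t')=\nu_r(j+t')$ for $t<t'<t+r^k$, and $\nu_r(i+t+r^k)=k$.*
2. *Let $t_0<t_1<t_2<t_3$ be consecutive mismatches with $\eta(t_s)=e+s$ for all $s$, where $4\le e\le r-7$. Then $(\xi(t_0),\dots,\xi(t_3))\in W_r$.*

*Proof.* Call $t$ *critical* when $r^k$ divides $i+t$, or equivalently $j+t$. By (2), at a noncritical time the two valuations agree and there is no mismatch. At a critical time, write
$$i+t=r^k\alpha,\qquad j+t=r^k\beta .$$
Then $\xi(t)=\ell_r(\alpha)$, $\eta(t)=\ell_r(\beta)$ and $\alpha\not\equiv\beta\bmod r$. Thus a critical time is a mismatch whenever $r$ divides neither $\alpha$ nor $\beta$. Both $\alpha$ and $\beta$ increase by $1$ from one critical time to the next.

An anchor is critical and satisfies $\alpha,\beta\not\equiv-1 \bmod r$. So $r$ divides neither $\alpha+1$ nor $\beta+1$, which gives the first assertion.

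Among three successive critical times, at most one has $r\mid\alpha$ and at most one has $r\mid\beta$. One of them is therefore a mismatch. In the second assertion, let $\alpha_s,\beta_s$ be the values at $t_s$. We have just shown that
$$\beta_{s+1}-\beta_s\in\{1,2,3\}.$$
If $r$ divided some $\beta_s$, the value of $\eta$ at a neighbouring mismatch $t_{s\pm1}$ would be $\pm1$, $\pm2$ or $\pm3$. This is impossible, since the four values lie in $\{4,\dots,r-4\}$. Hence $\beta_s\equiv e+s\bmod r$ for all $s$, and the three differences equal $1$. It follows that $\alpha_s=\alpha_0+s$, as required. ∎

### B. The word $w$

Given a finite set $\Theta$ of tiles and two relations $E_{17},E_{19}\subseteq\Theta\times\Theta$, a *tiling* is a map $\tau:\mathbb N^2\to\Theta$ such that, for all $h$ and $g$,
$$(\tau(h,g),\tau(h+1,g))\in E_{17},\qquad(\tau(h,g),\tau(h,g+1))\in E_{19}.$$
The usual encoding of a Turing machine, recalled in Appendix B, gives:

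**Proposition 6.** *There are such data $\Theta,E_{17},E_{19}$, a tile $\theta_0$ and a set of marked tiles with the following properties. There is exactly one tiling $\tau$ with $\tau(0,0)=\theta_0$. It is computable, and $h\in U$ if and only if $\tau(h,g)$ is marked for some $g$.*

We fix these data and write $E_1$ for the equality relation on $\Theta$. Note that $17\cdot19=323$. Our alphabet $\Sigma$ consists of the quadruples
$$(\mathsf{res},\mathsf{lab}_{17},\mathsf{lab}_{19},\mathsf{tile})\in\mathbb Z/323\mathbb Z\times\mathbb F_{17}^\times\times\mathbb F_{19}^\times\times\Theta$$
which satisfy two conditions:

- $\mathsf{lab}_r=\mathsf{res}\bmod r$ whenever $r\nmid\mathsf{res}$;
- $\mathsf{tile}=\theta_0$ whenever $\mathsf{res}$ is invertible.

We define a computable infinite word $w=w(1)w(2)\cdots$ over $\Sigma$ by
$$w(n)=\big(\,n\bmod323,\ \ell_{17}(n),\ \ell_{19}(n),\ \tau(\nu_{17}(n),\nu_{19}(n))\,\big).$$

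## V. Three rules which force the word $w$

### A. The rules

Let $x$ and $y$ be right-infinite or bi-infinite words over $\Sigma$, and let $m\in\{1,17,19\}$. An *$m$-scan* starts at positions $(i,j)$ such that $m\mid\mathsf{res}\,x(i)$. At time $t\in\mathbb N$, it looks at the letters $x(i+mt)$ and $y(j+t)$. For each prime $r$ it defines two sequences
$$\xi_r(t)=\frac{\mathsf{lab}_r\,x(i+mt)}{\ell_r(m)},\qquad\eta_r(t)=\mathsf{lab}_r\,y(j+t).$$
Their mismatches and anchors are called *$r$-mismatches* and *$r$-anchors*. We impose three rules on $(x,y)$.

**Rule 1.** In both words, $\mathsf{res}$ increases by $1$ from each letter to the next.

**Rule 2.** Let $t_0<\dots<t_3$ be consecutive $r$-mismatches of an $r$-scan, with $\eta_r(t_s)=e+s$ for all $s$, where $4\le e\le r-7$. Then $(\xi_r(t_0),\dots,\xi_r(t_3))\in W_r$. The same holds with $x$ and $y$ exchanged.

**Rule 3.** Suppose that time $0$ of an $m$-scan is an anchor for both primes, that $t\ge1$, and that none of the times $1,\dots,t$ is a mismatch for either prime. Then
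$$\big(\mathsf{tile}\,y(j+t),\ \mathsf{tile}\,x(i+mt)\big)\in E_m .$$

There is a two-tape automaton $\mathcal B$ which is avoided by $(x,y)$ exactly when the three rules hold. A violation of Rule 1 is accepted by one transition, which reads the two offending letters on one tape and an arbitrary letter on the other.

For the other rules, $\mathcal B$ guesses the rule and its parameters, and then follows a scan. It first reads one letter on each tape. Each later transition reads $m$ letters on the first tape and one on the second, or conversely for the exchanged form of Rule 2. The conditions concern only the last letters read by each transition, and they require a bounded memory. The automaton enters $\omega$ when it meets the violation.

### B. The word $w$ obeys the rules

**Proposition 7.** *The pair $(w,w)$ satisfies the three rules.*

*Proof.* Rule 1 is clear. In an $m$-scan from $(i,j)$, the number $i'=i/m$ is a positive integer. By multiplicativity,
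$$\xi_r(t)=\ell_r(i'+t),\qquad\eta_r(t)=\ell_r(j+t).$$
If $i'=j$, there is no mismatch and nothing to check. Otherwise, Rule 2 is the second assertion of Proposition 5.

Under the hypotheses of Rule 3, the first assertion gives $\nu_r(i'+t)=\nu_r(j+t)$ for both primes. Write $\tau(h,g)$ for the tile of $w(j+t)$, where $h$ and $g$ are these two valuations. The tile of $w(m(i'+t))$ is $\tau(h,g)$, $\tau(h+1,g)$ or $\tau(h,g+1)$, according as $m$ is $1$, $17$ or $19$. The required pair is thus in $E_m$. ∎

### C. Every solution contains the word $w$

Let $(x,y)$ be a pair of bi-infinite words which satisfies the rules. For $k\ge1$, we say that $x$ has *$r$-depth $k$ at position $c$* when $r\mid\mathsf{res}\,x(c)$ and
$$\mathsf{lab}_r\,x(c+n)=\ell_r(n)\quad\text{for all }n\in\mathbb Z\text{ with }r^k\nmid n.$$
By Rule 1 and (2), this depends only on $c$ modulo $r^k$. The idea is that a scan at speed $r$ transfers the structure of $y$ to the next level of $x$.

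**Proposition 8.** *For every $k\geq 1$, each of $x$ and $y$ has $r$-depth $k$ at some position.*

*Proof.* Depth $1$ follows from Rule 1 and the definition of $\Sigma$. Suppose that $x$ and $y$ have $r$-depth $k$ at $c$ and $c'$, respectively. Put
$$X(n)=\mathsf{lab}_r\,x(c+r^kn).$$

Fix $n$. The set $\{4,\dots,r-7\}$ has at least seven elements, so it contains an $e$ such that $e+s\ne X(n+s)$ for $s=0,1,2,3$. Consider the $r$-scan from
$$(i,j)=(c+r^kn,\ c'+r^{k-1}e).$$
If $r^{k-1}\nmid t$, then (2) gives
$$\xi_r(t)=\ell_r(r^kn+rt)=\ell_r(t)=\ell_r(r^{k-1}e+t)=\eta_r(t).$$
At the times $t_s=sr^{k-1}$ with $0\le s\le3$, we have instead
$$\xi_r(t_s)=X(n+s),\qquad\eta_r(t_s)=e+s.$$
These four times are therefore consecutive mismatches. By Rule 2, $(X(n),\dots,X(n+3))$ is a window.

As $n$ was arbitrary, Proposition 4 provides $n_0$ such that $X(n_0+n)=\ell_r(n)$ whenever $r\nmid n$. Hence $x$ has $r$-depth $k+1$ at $c+r^kn_0$. The exchanged form of Rule 2 gives the same conclusion for $y$. ∎

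**Proposition 9.** *Every finite factor of $w$ is a factor of both $x$ and $y$.*

*Proof.* For each prime $r$, choose digits $\lambda_r,\mu_r\in\{1,\dots,r-1\}$ such that
$$\lambda_r/\ell_r(m),\qquad\mu_r,\qquad-1$$
are pairwise distinct in $\mathbb F_r$ for each $m\in\{1,17,19\}$. This is possible, since it excludes at most three values of $\lambda_r$ and then at most four values of $\mu_r$.

Fix $k\ge1$. By Proposition 8, the words $x$ and $y$ have $r$-depth $k+1$ at some positions $c_r$ and $c'_r$. The Chinese remainder theorem gives $i$ and $j$ such that, for both primes,
$$i\equiv c_r+\lambda_rr^k,\qquad j\equiv c'_r+\mu_rr^k\pmod{r^{k+1}}.$$
The letters $x(i)$ and $y(j)$ have residue $0$, and their $r$-labels are $\lambda_r$ and $\mu_r$. For $0<n<17^k$, the letters $x(i+n)$ and $y(j+n)$ have the same residue and the same labels as $w(n)$.

It follows that time $0$ of the $m$-scan from $(i,j)$ is an anchor for both primes, and that no time $t\geq 1$ with $mt<17^k$ is a mismatch. Rule 3 with $m=1$ shows that $x(i+n)$ and $y(j+n)$ carry the same tile for $0<n<17^k$. We call this tile $\kappa_k(n)$. Rule 3 with $m=17$ and $m=19$ then gives
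$$(\kappa_k(n),\kappa_k(mn))\in E_m\qquad\text{whenever }mn<17^k.$$

Let $\kappa$ be a pointwise limit of a subsequence of the $\kappa_k$. It satisfies these relations for all $n\ge1$. If $n$ is coprime to $323$, then $\kappa(n)=\theta_0$ by the definition of $\Sigma$. For such an $n$, the map
$$(h,g)\mapsto\kappa(17^h19^gn)$$
is thus a tiling with origin $\theta_0$, and it equals $\tau$ by Proposition 6. Therefore $\kappa(n)$ is the tile of $w(n)$ for every $n\geq 1$.

Given a prefix of $w$, some $\kappa_k$ agrees with $\kappa$ on all its positions. The prefix then occurs in $x$ and in $y$, right after the corresponding positions $i$ and $j$. ∎

## VI. The undecidability of the star problem

### A. A fourth rule, with one variable transition

It remains to test one column of the tiling. For $h\in\mathbb N$, consider the two factors of $w$, both of length $17^h+1$,
$$z_h=w(17^h)\cdots w(2\cdot17^h),\qquad z'_h=w(2\cdot17^h)\cdots w(3\cdot17^h).$$
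In this subsection, mismatches and anchors refer to the $17$-labels of a pair of letters. When $z_h$ and $z'_h$ are compared letter by letter, time $0$ is an anchor with labels $(1,2)$. By (2), the next mismatch is at time $17^h$, with labels $(2,3)$.

The automaton $\mathcal A_h$ is obtained from $\mathcal B$ by adding two states $q_0,q_1$ and the following transitions:

- from $\iota$ to $q_0$, on the pair of words $(z_h,z'_h)$;
- from $q_0$ to $q_0$, on every pair of letters;
- from $q_0$ to $q_1$, on every pair of letters which is an anchor;
- from $q_1$ to $q_1$, on every pair of letters which is not a mismatch;
- from $q_1$ to $\omega$, on every mismatch whose first letter carries a marked tile.

Only the first transition depends on $h$.

**Proposition 10.** *The pair $(w,w)$ avoids $\mathcal A_h$ if and only if $h\notin U$.*

*Proof.* We may take $\mathcal B$ with no transition entering $\iota$ or leaving $\omega$. By Proposition 7, only the runs through $q_0$ then need to be considered.

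Suppose that such an accepting run starts at positions $(i,j)$ in $(w,w)$. It reads $(z_h,z'_h)$ first, so time $0$ is an anchor and the next mismatch is at time $17^h$. By Proposition 5, $\nu_{17}(i-j)=h$. The run reads both tapes at the same speed and ends at the first mismatch after some anchor. By Proposition 5 again, its last position $n$ on the first tape satisfies $\nu_{17}(n)=h$. The tile $\tau(h,\nu_{19}(n))$ is marked, so $h\in U$.

Conversely, suppose that $\tau(h,g)$ is marked. Choose $\alpha>17$ with $\alpha\equiv2\bmod17$ and $\nu_{19}(\alpha)=g$. Start at $(17^h,2\cdot17^h)$, read $(z_h,z_h')$, and stay in $q_0$ until the positions
$$\big((\alpha-1)17^h,\ \alpha17^h\big).$$
Their labels are $(1,2)$, so the run may move to $q_1$. The next mismatch is at position $\alpha17^h$ on the first tape. The tile there is $\tau(h,g)$, and the run accepts. ∎

*Proof of Theorem 4.* If $h\notin U$, then $(w,w)$ avoids $\mathcal A_h$, so $\mathcal A_h$ is avoidable by compactness.

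If $h\in U$, then $\mathcal A_h$ accepts a pair of factors of $w$. A bi-infinite pair avoiding $\mathcal A_h$ would also avoid $\mathcal B$. By Proposition 9 it would contain these two factors, which is a contradiction. ∎

### B. The main results

*Proof of Theorem 1.* We first check that both problems are recursively enumerable, in every trace monoid. By induction on length, $L^*$ is the unique solution of
$$X=\{1\}\cup(L\setminus\{1\})\cdot X.\tag{3}$$
This equation can be tested for each recognizable $X$, and the recognizable sets can be enumerated. Similarly, one can test for each $n$ whether $(L\cup\{1\})^n=(L\cup\{1\})^{n+1}$.

Now apply Theorem 3 to the automata $\mathcal A_h$. We obtain a fixed alphabet $\Gamma$, a fixed finite set $L_0$, a fixed recognizable set $K_0$, and a computable sequence of steps
$$t_h=\big([\iota,z_h,q_0],\,[\iota,z'_h,q_0]\big)$$
such that $(L_0\cup\{t_h\})^*=(K_0\cup\{t_h\})^*$.

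If $h\in U$, then $K_0\cup\{t_h\}$ has the finite power property, so this submonoid is recognizable. If $h\notin U$, the submonoid is not recognizable, so the finite power property fails.

Finally, choose injective homomorphisms $\Gamma^*\to\{a,b\}^*$ and $\Gamma^*\to\{c,d\}^*$. Their product is an injective homomorphism into $\mathbf C_4$, and thus preserves and reflects the finite power property. It preserves recognizability by Mezei's theorem, and reflects it by inverse image. This transports both reductions to $\mathbf C_4$. ∎

*Proof of Theorem 2.* The decidable case is Richomme's theorem [5], and the upper bound has just been proved. The four letters of an induced cycle generate a copy of $\mathbf C_4$. A subset of this copy is recognizable there if and only if it is recognizable in the whole trace monoid. Indeed, a recognizing homomorphism may be restricted to the copy, or extended from it by sending the other letters to an adjoined zero. Theorem 1 therefore applies. ∎

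### C. Two consequences

Since (3) is decidable for each candidate $X$, a computable bound on the size of a solution would decide the star problem. We obtain:

**Corollary 1.** *Among the traces $t$ such that $(L_0\cup\{t\})^*$ is recognizable, the size of its minimal automaton is not bounded by any computable function of the length of $t$.*

The plays of a strategy usually form a set closed under prefixes, and the result can be stated in that form. Add a move $\mathsf{stop}$ to each of the two components of $\mathbf C_4$. Given a finite set $L\subseteq\mathbf C_4$, consider the program which plays finitely many rounds from $L$ and then stops in both components. Its *asynchronous plays* are the prefixes of the reshufflings of its complete executions.

**Corollary 2.** *It is undecidable whether the asynchronous plays of such a program form a regular language.*

*Proof.* These plays are the paths representing the set $P$ of prefixes of $L^*\cdot(\mathsf{stop},\mathsf{stop})$. If $L^*$ is recognizable, so is $P$ by Mezei's theorem. The converse follows from
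$$L^*=\{t\in\mathbf C_4\mid t\cdot(\mathsf{stop},\mathsf{stop})\in P\}.$$
Theorem 1 concludes. ∎

## VII. Conclusion and future works

The paths generated by finitely many rounds in a shuffle tensor product always form a regular language. We have shown that one cannot decide whether this remains true after closing under reshufflings, even with two components of two moves each. This determines the trace monoids in which the star problem and the finite power problem are decidable.

We have made no attempt to keep $L_0$ small. The least number of generators for which the star problem is undecidable lies between five, by [10], and $|L_0|+1$. It would also be interesting to know whether Corollary 2 holds without the final moves. Our construction does not answer this, since every pair of words over $\Gamma$ is a prefix of an element of $K$.

## Appendix A. Proof of finite generation (§III-A, Prop. 1)

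Since $L\subseteq K$, it suffices to prove that $J\subseteq L^*$.

Cutting at each visit to $\iota$ splits a word of $F$ into words of $F$ of length at most $n$. Cutting at each visit to $\omega$ does the same for $G$. Since $\varepsilon\in F\cap G$, the two components can be treated separately. Hence $F\times F$ and $G\times G$ are contained in $L^*$.

A path of length $n-1$ visits every state. Consequently, a word $z$ which is not broken can be written
$$z=fz'=z''g\qquad\text{with } f\in F,\ g\in G,\ |z'|,|z''|<n.\tag{4}$$

We claim that every broken word $u$ is a product of words of $F$, words of $G$, and broken words of length at most $2n$, with at least one broken factor. Write $u=z\gamma\gamma'u'$, where $\gamma\gamma'$ is the first pair of consecutive edges which do not compose. By (4),
$$u=f\cdot(z'\gamma\gamma')\cdot u'$$
with $f\in F$ and a broken middle factor of length at most $n+1$. If $u'$ is broken, we conclude by induction on the length. Otherwise (4) gives $u'=z''g$, and $z'\gamma\gamma'z''$ is broken of length at most $2n$. This proves the claim. In particular $(u,\varepsilon)\in L^*$, and symmetrically $(\varepsilon,u)\in L^*$.

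Now let $u$ be broken and $v$ arbitrary. If $v$ is broken, then $(u,v)=(u,\varepsilon)(\varepsilon,v)\in L^*$. Otherwise write $v=fv'$ as in (4). Begin with $(\varepsilon,f)$ and continue with the factorization of $u$, pairing one of its broken factors with $v'$ and every other factor with $\varepsilon$. This shows that $D\times\Gamma^*\subseteq L^*$. The case of $\Gamma^*\times D$ is symmetric. ∎

## Appendix B. Construction of the tile set (§IV-B, Prop. 6)

Take a deterministic Turing machine with cells indexed by $\mathbb N$, which starts at cell $0$ of a blank tape and runs forever. It enumerates $U$, and marks cell $h$ on a separate track when it finds that $h\in U$.

Let $C(h,g)$ be the content of cell $h$ at time $g$, including the state if the head is there. Put $C(-1,g)=\triangleright$, a new symbol. There is a function $\varphi$ on triples of symbols such that, for $h\geq 0$,
$$C(h,g+1)=\varphi\big(C(h-1,g),C(h,g),C(h+1,g)\big).$$

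A tile is a triple of symbols together with a bit. It is marked when its middle symbol is. Define $\tau(h,g)$ as the triple $(C(h-1,g),C(h,g),C(h+1,g))$, with bit $1$ exactly when $g=0$. Put $\theta_0=\tau(0,0)$. The two relations are as follows.

- $(\theta,\theta')\in E_{17}$ when the last two symbols of $\theta$ are the first two of $\theta'$, the bits are equal, and the last symbol of $\theta'$ is blank if the bit is $1$.
- $(\theta,\theta')\in E_{19}$ when the bit of $\theta'$ is $0$, its middle symbol is the image under $\varphi$ of the triple of $\theta$, and $\theta'$ begins with $\triangleright$ if $\theta$ does.

The map $\tau$ is a computable tiling, and its column $h$ contains a marked tile exactly when $h\in U$.

In any tiling with origin $\theta_0$, the relation $E_{17}$ forces row $0$. Given row $g$, the relation $E_{19}$ forces the bits and the middle symbols of row $g+1$, as well as its leftmost symbol. The overlaps then force its remaining symbols. The tiling is therefore unique. ∎
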